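# Limited and Unlimited Range Fractality of Impenetrable Rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The box-counting function of impenetrable rods, in equilibrium on a surface, is derived at densities where no expansion about penetrable rods is available. Two rigorous results are obtained. First, if the longest rod is $\Lambda$ times the shortest, the function agrees with that of penetrable rods up to a factor of order $\Lambda^3$, for every density and orientational distribution. Apparent fractality is then confined to $O(1+\log\Lambda)$ decades. Second, for isotropic rods of zero width with well separated lengths, the function depends on the whole length distribution, whereas for penetrable rods only the mean length matters. A discrete power-law distribution with exponent $0<s<1$ gives fractal dimension $D=2-s$ over $\log_{10}\Lambda$ decades, with $\Lambda$ arbitrarily large. Excluded area alone can thus remove the limit on the scaling range, and the logarithmic bound is of the right order.

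## I. INTRODUCTION

Layers of fibers, linear molecules and other elongated particles are often characterized by box counting (BC). One counts the boxes of side $r$ that meet the layer, and reads a dimension from the slope of this number, $N(r)$, on a logarithmic plot. Empirical scaling ranges are typically only one or two decades wide [1].

Lidar, Biham and Avnir [2] computed the mean BC function of $M$ independent, penetrable rods of number density $\rho$, length $\ell$, width $w$ and orientation $\theta$. Their result for the fraction of occupied boxes is

$$p(r)=1-(1-v/M)^M,\qquad v=\rho\left[\langle\ell\rangle\langle w\rangle+\langle|\cos\theta|+|\sin\theta|\rangle\langle\ell+w\rangle r+r^2\right].\tag{1.1}$$

They concluded that such rods appear fractal over a limited range only, and that even a power-law length distribution enters only through its mean. For spheres, polydispersity and impenetrability were likewise found to have little effect [3].

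Impenetrable rods are much more strongly correlated. They align at high density [4,5], and small particles drive large ones together by depletion [6]. Fractionation and demixing of rod mixtures have been studied within Onsager theory [7] and, in two dimensions, within scaled-particle theory [8,9]. Fractal structure factors are known for dense packings of spheres with power-law sizes [10,11], where the particles themselves fill much of space. To our knowledge, the BC function of dense impenetrable rods has not been determined.

In this paper we keep the model of Ref. [2] and add the condition that rods may not overlap. For a bounded ratio of lengths we prove that Eq. (1.1) remains correct up to a constant factor at all densities. For widely separated lengths it fails. In dense layers of zero-width rods, averaging and saturation change places:

$$p(r)\approx\min(1,\rho\langle\ell\rangle r)\quad\text{(penetrable)},\qquad p(r)\approx\langle\min(1,\rho\ell r)\rangle\quad\text{(impenetrable)}.\tag{1.2}$$

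The physical picture is that long rods gather into bundles, in which each rod claims an area of about $1/\rho$ whatever its length. The second expression in Eq. (1.2) can be a power law over any number of decades. Its proof balances entropy against a surface cost, in the spirit of Ruelle's argument for the Widom–Rowlinson mixture [12]. The main new ingredient is a surface cost that is uniform in the density and composition of the surrounding rods.

Section II defines the model. Section III treats a bounded ratio of lengths and Section IV treats broad distributions. Section V summarizes the results and their limitations.

## II. THE GENERAL MODEL OF IMPENETRABLE RODS

### A. The box-counting function

Consider $M$ rectangular rods with lengths $1\le\ell_i\le\Lambda$ and widths $0\le w_i\le\ell_i$. Their centers are chosen independently and uniformly in $Q=[0,L]^2$, with $L\ge\Lambda$. Their orientations are chosen independently from a distribution $P_\theta$. We condition on the event that no two rods meet, assumed to have positive probability. This is the canonical ensemble of hard rods.

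Let $N(r)$ be the number of closed boxes, in a grid of mesh $r\le L$, that meet a rod. Put

$$p(r)=\frac{r^2N(r)}{L^2},\qquad \rho=\frac M{L^2},\qquad \eta=\frac{\sum_i\ell_iw_i}{L^2},\qquad V(r)=\eta+\rho\langle\ell\rangle r+\rho r^2 .$$

Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line.

Rod $i$ meets at most $C(\ell_iw_i/r^2+\ell_i/r+1)$ boxes, and the rods are disjoint. Hence

$$\eta\le p(r)\le C\min(1,V(r)).\tag{2.1}$$

For any collection of rods and $r\le r'$, a comparison of the two grids gives

$$p(r')\ge c\,p(r),\qquad N(r)\ge c\,N(r').\tag{2.2}$$

If all rods in the collection have length at least $r'$, each occupied $r'$-box has a piece of rod of length $r'$ in its $3\times3$ neighborhood. This piece meets at least $cr'/r$ small boxes, so

$$p(r)\ge c\,(r/r')\,p(r').\tag{2.3}$$

### B. Gates

Consider rods of length at least $\ell$, with $\ell\le L$, and a grid of mesh $h\le\ell/16$. Put $q=\lfloor\ell/8h\rfloor$. Divide the horizontal and vertical grid lines into $q$ families according to their index modulo $q$. Within a family, parallel lines are spaced by $qh\in[\ell/16,\ell/8]$.

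Call a rod *flat* if it lies within $45^\circ$ of the horizontal. Given a family, assign to a flat rod the first vertical line to the right of its center. The grid edge in which its axis crosses this line is its *gate*. The other rods are treated in the same way with the coordinates exchanged. Three facts will be used.

(a) A family has at most $G=CL^2/(\ell h)$ possible gates.

(b) The axis of a rod extends at least $\ell/5$ to both sides of its line. Therefore two disjoint rods assigned to the same line, and crossing it at distance $d$, have slopes and angles that differ by at most $5d/\ell$.

(c) Let $n(h)$ be the smallest number of gates used in any family. Different families use different edges, and each used edge belongs to an occupied box. Thus $q\,n(h)\le4N(h)$, and

$$N(h)\ge\frac{\ell}{64h}\,n(h).\tag{2.4}$$

## III. RODS WITH A BOUNDED RATIO OF LENGTHS

### A. Comparison with penetrable rods

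**Theorem 1.** *For every density, every choice of widths and every $P_\theta$, with probability at least $1-e^{-M}$,*

$$c\Lambda^{-3}\min(1,V(r))\le p(r)\le C\min(1,V(r))\qquad\text{for all }r\le L.\tag{3.1}$$

By Eq. (2.1), only the lower bound for $\eta\le1/(32\Lambda)$ needs proof. We compare the probability that independent rods are disjoint with the probability that they are both disjoint and clustered.

Put $\varphi=1/(32\rho\Lambda^2)$, and let $\omega$ be the largest $P_\theta$-probability of an angular interval of length $\varphi$. Any interval of length $u$ then has probability at most $\omega(1+u/\varphi)$.

With probability $\omega^M$, all orientations lie in an optimal interval. Rod $i$ then fits in a rectangle of a common orientation, with sides $2\Lambda$ and $w_i+\Lambda\varphi$. Place the rods in order of decreasing width. Those already placed exclude an area of at most

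$$\sum_j8\Lambda(w_j+\Lambda\varphi)\le8\Lambda(\eta+\rho\Lambda\varphi)L^2\le L^2/2 .$$

For independent rods, therefore,

$$\mathrm{Prob}(\text{disjoint})\ge(\omega/2)^M.\tag{3.2}$$

*Dense layers, $\rho\ge16$.* Take $\ell=1$ and $h=1/\rho$ in Sec. II B, so that $G\le CM$. Fix a family and an assignment of a gate to every rod. Whatever its orientation, a rod has its assigned gate with probability at most $qh^2/L^2\le1/M$.

Order the rods on each line by their gates. If two consecutive gates are at distance $g$, fact (b) confines the second angle, given the first, to an interval of length $10(g+h)$. The first angle on each line lies in an interval of length $\pi$. There are at most $CL$ lines, each of relevant length at most $CL$, and $Mh=L^2$. The lengths $u_i$ of all these intervals thus add up to at most $CL^2$. By the inequality of arithmetic and geometric means, the orientations satisfy the constraints with probability at most

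$$\prod_i\omega(1+u_i/\varphi)\le\left[\omega\left(1+\frac{CL^2}{M\varphi}\right)\right]^M\le(C\Lambda^2\omega)^M .$$

At most $2^G(\epsilon M)^M$ assignments use no more than $\epsilon M$ gates. Dividing by Eq. (3.2), we find that impenetrable rods use so few gates with probability at most $(C\epsilon\Lambda^2)^M$. Choose $\epsilon=c\Lambda^{-2}$ so that this is at most $e^{-2M}$, and sum over the $q\le M$ families. With probability at least $1-e^{-M}$ we have $n(h)>\epsilon M$. Equation (2.4) then gives

$$p(h)\ge c\Lambda^{-2}.\tag{3.3}$$

*Dilute layers, $\rho<16$.* Take $h=\rho^{-1/2}$. At most $9M$ boxes meet $Q$, so independent centers fall into at most $\epsilon M$ boxes with probability at most $(2^9\epsilon)^M$. Here $\omega\ge(1+\pi/\varphi)^{-1}\ge c\Lambda^{-2}$. Dividing by Eq. (3.2) again gives Eq. (3.3), with probability at least $1-e^{-M}$.

*Other box sizes.* For $r\ge h$, Eq. (2.2) gives $p(r)\ge c\Lambda^{-2}$. For $r<h$ we have

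$$p(r)\ge c\Lambda^{-2}\rho(r+r^2).$$

In the dense case this is Eq. (2.3). In the dilute case the $r^2$ term follows from Eq. (2.2), and the $r$ term then follows from Eq. (2.3) with $r'=\min(1,h)\ge1/4$. Since $p\ge\eta$ and $\langle\ell\rangle\le\Lambda$, Eq. (3.1) follows. ∎

### B. The scaling range

We say that $N$ *scales with dimension $D$ and accuracy $\epsilon$ over $\Delta$ decades* if, on an interval of $\Delta$ decades, $\log_{10}N$ stays within $\epsilon\Delta$ of a line of slope $-D$. Let $\|D\|>0$ be the distance from $D$ to the nearest integer, and suppose that $\epsilon\le\|D\|/16$.

Up to a factor 3, $\min(1,V)$ equals $\min[1,\max(\eta,\rho\langle\ell\rangle r,\rho r^2)]$. On a logarithmic plot this consists of at most four straight pieces with integer slopes. One piece covers at least $\Delta/4$ decades of the interval. Comparing slopes on that piece and using Eq. (3.1), we obtain $\|D\|\Delta/4\le2\epsilon\Delta+\log_{10}(C\Lambda^3)$. Hence

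$$\Delta\le\frac{24\log_{10}\Lambda+C}{\|D\|}.\tag{3.4}$$

For rods of equal length, the range is thus bounded uniformly in the density, the aspect ratio and the orientational distribution.

For penetrable rods, Eq. (1.1) lies between $c\min(1,v)$ and $\min(1,v)$. The same argument then gives $\Delta\le C/\|D\|$ for *every* length distribution. We show next that for impenetrable rods the term $\log\Lambda$ cannot be removed.

## IV. POLYDISPERSED RODS OF ZERO WIDTH

### A. Model and box-counting function

Consider isotropically oriented rods of zero width, called needles below, with lengths $1=\ell_0<\ell_1<\dots<\ell_K$. Species $j$ has number fraction $x_j$, density $\rho_j=\rho x_j$, and $M_j=\lfloor\rho_jL^2\rfloor$ members. Put $b_j=\ln(\rho\ell_j)$. We assume

$$\rho\ge A,\qquad x_j\ge\frac1{2\ell_j}\quad(j\ge0),\qquad \min\left(\frac{\ell_j}{\ell_{j-1}},\frac{x_{j-1}}{x_j}\right)\ge Ab_j\quad(j\ge1),\tag{4.1}$$

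where $A$ is a sufficiently large absolute constant. Define

$$F(r)=\sum_{j=0}^Kx_j\min(1,\rho\ell_jr).\tag{4.2}$$

Let $k(r)$ be the smallest index with $\rho\ell_kr\ge1$, or $K$ if there is none.

**Theorem 2.** *Under conditions (4.1), with probability tending to one as $L\to\infty$,*

$$\left|\ln\frac{p(r)}{F(r)}\right|\le C\,(k+1)+\ln b_k\qquad\text{for all }r\le L,\quad k=k(r).\tag{4.3}$$

The constant does not depend on $K$. In the proof, terms written $o(L^2)$ may depend on all the fixed parameters. We use the following consequences of Eq. (4.1), valid for large $L$:

$$x_0\ge\tfrac12,\quad \rho_j\ell_j^2\ge2,\quad \ln\frac1{x_j}\le b_j,\quad \sum_jx_j\ln\frac1{x_j}\le C,\quad \sum_{j>k}b_jM_j\le M_k.\tag{4.4}$$

### B. Needles of a single length

Let $Z(m)$ be the partition function of $m$ disjoint needles of length $\ell$. It includes the factor $1/m!$, and each needle carries the measure $d^2x\,d\theta/\pi$. Let $Z(m;n)$ be the contribution of configurations with $n(h)=n$.

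**Lemma 1.** *For $h\le\ell/16$,*

$$Z(m;n)\le\frac\ell h\left(\frac{CL^2}{nh^2}\right)^n\left(\frac{Chn}m\right)^{2m}.\tag{4.5}$$

*If $\sigma=m/L^2\ge\ell^{-2}$, then*

$$(c/\sigma\ell)^{2m}\le Z(m)\le(C/\sigma\ell)^{2m}.\tag{4.6}$$

*Proof.* We describe a needle by two transverse coordinates, an idea familiar from one-dimensional needle adsorption [13]. For a flat needle, let $y$ be its height on its assigned line, and $y'$ its height at distance $\ell/5$ to the right. We have $d\theta\le5\,dy'/\ell$, and the abscissa of the center ranges over at most $\ell/8$. After integrating over that abscissa, the measure is at most $dy\,dy'$.

Suppose $m_i$ disjoint needles share a gate. Their values of $y$ lie in an interval of length $h$. By fact (b), their values of $y'$ lie in one of $C\ell/h$ fixed intervals of length $4h$. They have the same order in $y$ as in $y'$. Their weight is therefore at most $(C\ell/h)(4h^2)^{m_i}/m_i!^2$.

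There are at most $\ell/h$ families and at most $(eG/n)^n$ choices of $n$ gates. Also

$$\sum_{m_1+\dots+m_n=m}\ \prod_i\frac1{m_i!^2}\le\left(\frac{n^m}{m!}\right)^2\le\left(\frac{en}m\right)^{2m}.$$

Multiplying these factors gives Eq. (4.5).

For the upper bound in Eq. (4.6), take $h=\ell/16$ and sum over $n\le CL^2/\ell^2\le Cm$. The lower bound follows from Eq. (3.2), with $\ell$ as the unit of length and $\omega=1/(32\pi\sigma\ell^2)$, together with $L^{2m}/m!\ge\sigma^{-m}$. ∎

We write $Z_j$ for these quantities when $\ell=\ell_j$.

### C. Activities

Let $\Xi_L(z)$ be the grand partition function of the mixture, with activities $z_0,\dots,z_K$.

**Lemma 2.** *There are activities, independent of $L$, for which the composition $(M_0,\dots,M_K)$ has grand-canonical probability at least $e^{-o(L^2)}$. They satisfy*

$$z_j\le C\rho^2\ell_j^2,\qquad z_0\ge c\rho^2.\tag{4.7}$$

*Proof.* The first statement is the usual equivalence of ensembles [14], which we verify for this system.

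Dropping the constraints between different squares of side $d$ gives $\Xi_L\le\Xi_d^{\lceil L/d\rceil^2}$. Hence the pressure $\Pi(z)=\lim L^{-2}\ln\Xi_L\ge0$ exists, and it is convex in the variables $\ln z_j$. Keep only species $j$, at density $\sigma=c\sqrt{z_j}/\ell_j$. By Eq. (4.6), either $\Pi\ge\sigma$ or $\sigma<\ell_j^{-2}$. In both cases

$$\sqrt{z_j}\le C\ell_j(\Pi+\rho).\tag{4.8}$$

It follows that $\Pi-\sum_j\rho_j\ln z_j$ has bounded sublevel sets in the variables $\ln z_j$. We choose $z$ to minimize it.

The convex functions $\Pi_d=(d+\ell_K)^{-2}\ln\Xi_d$ converge locally uniformly to $\Pi$. So for large $d$ the function $\Pi_d-\sum_j\rho_j\ln z_j$ also has a minimizer, and the minimum values converge. At that minimizer, a square of side $d$ contains on average $\rho_j(d+\ell_K)^2$ needles of species $j$.

Fill $Q$ with $\lfloor L/(d+\ell_K)\rfloor^2$ independent squares of this kind, separated by corridors of width $\ell_K$. The total numbers have means $M_j+O(L)$. The numbers in one square have finite variance and can take all nonnegative integer values. By the lattice local limit theorem [15], the totals equal $(M_j)$ with probability at least an inverse power of $L$. The canonical partition function $Z_{\rm mix}$ therefore satisfies

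$$\liminf L^{-2}\ln Z_{\rm mix}\ge\min\Big(\Pi_d-\sum_j\rho_j\ln z_j\Big).$$

Letting $d\to\infty$ proves the first statement.

Next, $Z_{\rm mix}\le\prod_jZ_j(M_j)$. With Eqs. (4.6) and (4.8) this gives

$$\Pi\le\sum_j\rho_j\ln\frac{C(\Pi+\rho)^2}{\rho_j^2}\le\rho\,[\,C+2\ln(1+\Pi/\rho)\,].$$

Thus $\Pi\le C\rho$, and Eq. (4.8) gives the upper bounds in Eq. (4.7).

Finally, the probability of finding $M_0$ needles of species 0 is at most $z_0^{M_0}Z_0(M_0)\le(Cz_0/\rho_0^2)^{M_0}$. It is also at least $e^{-o(L^2)}$, which gives the bound on $z_0$. ∎

Canonical probabilities are thus at most $e^{o(L^2)}$ times the corresponding grand-canonical ones. In particular, Eqs. (4.4), (4.6) and (4.7) give

$$z_j^{M_j}Z_j(M_j)\le(C/x_j)^{2M_j}\le e^{Cb_jM_j}.\tag{4.9}$$

### D. The cost of exposing long needles

In this subsection $\mu$ is a grand-canonical ensemble of disjoint isotropic needles with lengths between 1 and $a$. The species of length $a$ has activity at least $h^{-2}$, where $h\le1$. The other activities are arbitrary.

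Let $I$ be a segment of length $4a$, at distance at least $10a$ from the complement of $Q$. Choose coordinates in which $I=[-2a,2a]\times\{0\}$, and define the open rhombi

$$R_t=\{(x,y):\ |x|/2a+|y|/t<1\}.$$

**Lemma 3.** *Let $O$ be a finite union of segments disjoint from $R_h$. Given that no needle meets $O$, the probability that some needle meets $I$ is at least $c$.*

*Proof.* The conditioned ensemble is grand-canonical, with the one-needle measure $\nu$ (activities included) restricted to needles that miss $O$. We use the Georgii–Nguyen–Zessin identity [16], which for a configuration $X$ reads

$$E\sum_{u\in X}f(u,X\setminus u)=E\int f(u,X)\,\mathbf 1(u\text{ misses }X)\,d\nu(u).\tag{4.10}$$

Let $\mathcal A$ be the event that $X$ misses $I$. On $\mathcal A$, let $t=t(X)\le h$ be the largest value for which $R_t$ is empty. Among the positions that miss $X$ and $O$, let $H$ be the $\nu$-measure of those that meet $I$. Let $B$ be the measure of those that meet $R_t$ but miss $I$.

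By Eq. (4.10), $E[H;\mathcal A]$ is the probability that exactly one needle meets $I$. If $t<h$, the needle that determines $t$ is almost surely unique, and it meets the empty rhombus of the remaining needles. So Eq. (4.10) also gives $\mathrm{Prob}(\mathcal A,\,t<h)\le E[B;\mathcal A]$. We claim that

$$B\le CH,\qquad\text{and}\qquad H\ge c\ \text{ when }t=h.\tag{4.11}$$

These inequalities imply $\mathrm{Prob}(\mathcal A)\le CE[H;\mathcal A]\le C[1-\mathrm{Prob}(\mathcal A)]$, which proves the lemma.

It suffices to prove $B\le CH$ for each species separately, say of length $\ell$ and activity $z$. Consider needles with $0<\theta<t/4\ell$ and center in $|x|\le a/4$, $|y|\le(\ell/2)\sin\theta$. They cross $I$ and lie inside $R_t$. Therefore

$$H\ge c\,z\,a\,t^2/\ell.\tag{4.12}$$

Taking $\ell=a$ and $t=h$ gives the second part of Eq. (4.11).

*Shallow needles, $|\sin\theta|\le4t/\ell$.* Those that meet $R_t$ have centers in $|x|\le3a$, $|y|\le3t$. They contribute at most $Czat^2/\ell$ to $B$, and this is at most $CH$ by Eq. (4.12).

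*Steep needles, $|\sin\theta|>4t/\ell$.* Here $\kappa=t|\cot\theta|/2a<1/8$. Suppose a line of this direction meets $R_t$. It then crosses $I$ at a point $(x_0,0)$ with $g=|x_0|/2a<1$. Along the line, $|x|/2a+|y|/t$ lies between $g+(1-\kappa)|y|/t$ and $g+(1+\kappa)|y|/t$. Thus $I$ divides the chord of $R_t$ into two parts whose lengths differ by a factor of at most $9/7$. The chord is shorter than the needle, because its vertical extent is less than $2t$.

A needle on this line that is counted in $B$ has its inner tip in one part of the chord. Slide it along the line until this tip lies anywhere in the other part. It now crosses $I$. It still misses $X$ and $O$, since it lies in the union of its old position and the empty chord. The measure $\nu$ is a product of a measure on lines and length along the line. Comparing line by line, and allowing for both sides of $I$, the steep needles contribute at most $4H$ to $B$. ∎

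**Lemma 4.** *Let $S$ be a collection of $|S|$ disjoint needles of length at most $\ell_K$, with centers in $Q$ and BC function $N_S$. Then, uniformly in $S$,*

$$\mu(\text{no needle meets }S)\le\exp\left[-c\,\frac ha\,N_S(h)+C|S|+o(L^2)\right].\tag{4.13}$$

*Proof.* Discard the boxes met by the last $40a$ at either end of a needle of $S$. Also discard those within $20a$ of the complement of $Q$. This removes at most $C|S|a/h+o(L^2)$ boxes.

Suppose, by symmetry, that at least half of the remaining boxes are met by flat needles. Within distance $2h$ of each such box, the needle crosses a vertical grid edge, at a point at least $30a$ from its tips. Each edge arises from at most $C$ boxes.

Keep the vertical lines in one residue class modulo $\lceil10a/h\rceil$, and on them the edges in one residue class modulo 10. For the best choice of classes, a fraction at least $ch/a$ of the edges is kept. At each kept edge choose one such needle, and take as $I$ its piece of length $4a$ centered at the crossing.

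The rhombus $R_h$ of each piece misses all the other pieces. For pieces on different lines this follows from the spacing $10a$. Two needles on the same line cross it at least $9h$ apart, and extend $20a$ to both sides without meeting. Within horizontal distance $2a$ of the line they are therefore more than $8h$ apart vertically. A rhombus stays within vertical distance $\sqrt2h$ of its own needle.

Apply Lemma 3 to the pieces one after another, with $O$ the union of the earlier pieces. Each contributes a factor of at most $1-c$. ∎

### E. Proof of Theorem 2

**Lower bound.** Fix $j$ and take $h=1/(\rho\ell_j)$, so that $z_jh^2\le C$. The probability that species $j$ has $n(h)=n$ is at most $e^{o(L^2)}z_j^{M_j}Z_j(M_j;n)$. Write $n=\gamma M_j$, and note that $1/(\rho_jh^2)\le e^{4b_j}$. By Eq. (4.5), the logarithm of this probability, divided by $M_j$, is at most

$$\gamma\ln\frac C{\gamma\rho_jh^2}+2\ln(C\gamma)+o(1)\le1+C\gamma b_j+2\ln(C\gamma)+o(1).$$

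This is less than $-1$ for $\gamma\le c/b_j$. With probability tending to one, therefore, $n(h)\ge cM_j/b_j$. By Eq. (2.4), species $j$ alone occupies a fraction at least $cx_j/b_j$ of the boxes of size $h$. Equations (2.2) and (2.3) extend this to

$$p(r)\ge\frac c{b_j}\,x_j\min(1,\rho\ell_jr)\qquad\text{for all }r\text{ and }j.$$

The terms of $F$ with $j>k(r)$ add up to at most the term with $j=k(r)$. Hence $p(r)\ge cF(r)/[(k+2)b_k]$.

**Induction on the activities.** Put

$$h_k=\frac{\Gamma^{k+1}}{\rho\ell_k},$$

where $\Gamma\ge1$ is an absolute constant fixed below. We take $A\ge\max(\Gamma,16)$, so that every $h_k\le1$. We prove by induction that

$$z_k\ge h_k^{-2}.\tag{4.14}$$

For $k=0$ this is Eq. (4.7), provided $\Gamma$ is large.

Assume Eq. (4.14) for $k-1$, and put $a=\ell_{k-1}$, $h=h_{k-1}$ and $\lambda=\ell_k/a$. Let $S$ consist of the needles of species $k,\dots,K$. Let $\mu$ be the grand-canonical ensemble of the shorter species alone. Its partition function is at most $\Xi_L$. The grand-canonical probability density of $S$ is thus at most $\prod_{j\ge k}z_j^{M_j}$ times $\mu(\text{no needle meets }S)$.

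Since $|S|\le2M_k$, Lemmas 2 and 4 give, for any set $\mathcal E$ of configurations of $S$,

$$\mathrm{Prob}(S\in\mathcal E)\le e^{CM_k+o(L^2)}\int_{\mathcal E}\ \prod_{j\ge k}z_j^{M_j}\ e^{-c(h/a)N_S(h)}\,dS.\tag{4.15}$$

The integral is over disjoint needles and includes the factors $1/M_j!$.

Take $\mathcal E$ to be all configurations, so that the left side is 1. By Eq. (2.4), $(h/a)N_S(h)\ge\lambda n/64$, where $n=n(h)$ refers to species $k$. Integrate out the species $j>k$. By Eqs. (4.9) and (4.4), they contribute a factor of at most $e^{CM_k}$. We obtain

$$1\le e^{CM_k+o(L^2)}\sum_{n\le M_k}z_k^{M_k}Z_k(M_k;n)\,e^{-c_1\lambda n},$$

with an absolute constant $c_1>0$. Write $n=\gamma M_k/\lambda$ for the largest term. Equation (4.5) gives

$$0\le C+\frac\gamma\lambda\ln\frac{C\lambda}{\gamma\rho_kh^2}+2\ln\frac{\gamma h\sqrt{z_k}}\lambda-c_1\gamma .\tag{4.16}$$

Because $h\ge1/(\rho\ell_k)$, we have $\lambda/(\rho_kh^2)\le e^{5b_k}$. The second term in Eq. (4.16) is therefore at most $1+C\gamma b_k/\lambda$. By Eq. (4.1), this is at most $1+c_1\gamma/2$ when $A$ is large. This is where the separation of lengths is needed: it makes the surface cost of a bundle exceed the entropy of its position and direction.

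Since $2\ln\gamma-c_1\gamma/2\le C$, we conclude that

$$\sqrt{z_k}\ge\frac{c\lambda}h=\frac{c\rho\ell_k}{\Gamma^k}.$$

The constant $c$ does not depend on $\Gamma$. Choosing $\Gamma\ge1/c$ completes the induction.

**Upper bound.** Equation (4.15) now holds for each $1\le k\le K$. By Eqs. (4.9) and (4.4), the total weight of $S$ is at most $e^{Cb_kM_k}$. With probability tending to one, therefore, $N_S(h)\le Cb_kM_ka/h$. Equivalently,

$$\frac{h^2N_S(h)}{L^2}\le Cb_k\rho_kah=C\,\Gamma^kb_kx_k .\tag{4.17}$$

Let $1/(\rho\ell_k)\le r<1/(\rho\ell_{k-1})$, so that $r\le h$. By Eq. (2.2), the contribution of $S$ to $p(r)$ is also bounded by the right side of Eq. (4.17). The shorter species contribute at most $C\rho r\sum_{j<k}x_j\ell_j$. Hence $p(r)\le C\Gamma^kb_kF(r)$.

For $r\ge1/\rho$, and for $r<1/(\rho\ell_K)$, Eq. (2.1) already gives $p(r)\le CF(r)$. This proves Eq. (4.3). ∎

### F. Scaling analysis for power-law dispersed rods

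Fix $1<D<2$ and $\rho\ge A$, and put $s=2-D$. Choose

$$\ell_j=\beta^{\,j(j+1)/2},\qquad x_j\propto\ell_j^{-s},\qquad j=0,\dots,K.\tag{4.18}$$

For a sufficiently large $\beta$, depending only on $D$ and $\rho$, we have $\beta^{sj}\ge A\ln(\rho\ell_j)$ for all $j\ge1$. Then $\ell_j^{-s}/2\le x_j\le\ell_j^{-s}$, and conditions (4.1) hold for every $K$.

Let $1/(\rho\ell_K)\le r\le1/\rho$ and $k=k(r)$. Each term of $F$ with $j\le k$ is at most $(\rho r)^s$, and the remaining terms add up to at most $x_k$. Also $F\ge x_k$. Therefore

$$\tfrac12\beta^{-k}(\rho r)^s\le F(r)\le(k+2)(\rho r)^s.$$

If $k\ge1$, then $\ell_{k-1}<1/(\rho r)$, so $k\le1+\sqrt{2\ln(1/\rho r)}$. Theorem 2 now gives the following.

**Corollary.** *For the distribution (4.18), with probability tending to one as $L\to\infty$,*

$$\ln N(r)=\ln(L^2\rho^{\,2-D})-D\ln r+O\!\left(1+\sqrt{\ln(1/\rho r)}\right)\tag{4.19}$$

*throughout $1/(\rho\ell_K)\le r\le1/\rho$. The implied constant is independent of $K$.*

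The range spans $\Delta=\log_{10}\ell_K=\log_{10}\Lambda$ decades, and the accuracy is $\epsilon=O(\Delta^{-1/2})$. A linear regression over this range gives dimension $D+O(\Delta^{-1/2})$, with coefficient of determination $R^2=1-O(1/\Delta)$.

Thus, for every $1<D<2$ and every $\epsilon>0$, the bound (3.4) is attained up to a factor depending on $D$, as $K\to\infty$. Penetrable rods with the same lengths, orientations and density obey $\Delta\le C/\|D\|$. In the model of Ref. [2] range and accuracy compete, whereas here they improve together.

## V. SUMMARY

We have extended the box-counting analysis of randomly placed rods to impenetrable rods in equilibrium, with bounds that hold for typical individual samples.

For a bounded ratio of lengths, the penetrable-rod formula of Ref. [2] remains valid up to a constant factor. This holds at any density and for any orientational distribution, so limited range fractality persists in strongly correlated layers.

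For broad, well separated length distributions, impenetrability changes the result. The BC function is given by Eq. (4.2), within the error (4.3), and is no longer determined by the mean length. Any dimension between 1 and 2 can then occur over arbitrarily many decades. The rods have zero area and do not attract each other, so this fractality is purely entropic. For such dimensions, the largest range available at length ratio $\Lambda$ is of order $\log\Lambda$.

Three limitations should be noted.

1. The constants have not been optimized. Theorem 1 gives a uniform bound on the range, but not the numerical estimate of one to two decades.
2. Equation (4.19) allows deviations of order $\sqrt\Delta$ from a straight line. It establishes a dimension, but not a constant local slope.
3. The upper bound in Theorem 2 uses the separation of lengths in Eq. (4.1). It does not cover the distribution with successive length ratio 3 studied in Ref. [2]. For that distribution Eq. (4.2) suggests $D=2-\ln2/\ln3$ in dense layers, which remains a conjecture.

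Irreversible sequential adsorption produces a different ensemble and is not treated here.
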